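# THE HEAT-KERNEL FLOW AND THE CRITICAL EXPONENTS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve to two loops, without truncation and for an arbitrary cutoff function, the renormalization group equation obtained from the heat-kernel representation of the effective action. For quartic scalar theories, in flat or curved space, the cutoff enters through two numbers. The usual one-parameter family of cutoffs gives wrong values for $\eta$, $\nu$ and $\omega$ at order $\epsilon^2$, but a cutoff with two steps gives the standard two-loop flow. No admissible cutoff gives the whole spectrum: the dimensions of all but finitely many twist-two operators are wrong at order $\epsilon^2$, although any finite set of them can be made right. The equation is therefore not an exact Wilsonian flow for any admissible cutoff.

&nbsp;

**1.** The dependence of the average effective action $\Gamma_k$ on the infrared scale $k$ is governed by a flow equation, whose eigenvalues at a fixed point are the critical exponents. The functional $\Gamma_k$ depends on the cutoff and on the parametrization of the fields. The exponents of an exact flow depend on neither. [1]

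Floreanini and Percacci [2] introduced the scale $k$ through a function $F$ of the proper time (see also [3]), and found one-loop beta functions independent of $F$. The resulting equation has been widely applied to critical phenomena and to gravity. [4] It is known that in general it does not reproduce the two-loop effective action. [5] This leaves open the possibility that it is an exact equation for a Wilsonian action, up to field redefinitions. [6, 7] A formal construction was given in [7], but whether a proper coarse-graining exists has remained undecided. [8]

The universal two-loop coefficients have been recovered from this equation under an additional prescription, which drops most of the momentum dependence of the one-loop vertices. [9] In the work closest to ours, Bonanno and Ferrero [10] keep this dependence. They find that the two-loop anomalous dimension of the field varies with the cutoff profile, and they restore its value by adding terms to the equation.

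Here we determine what the unmodified equation can achieve when $F$ is left free. We compute the complete two-loop flow of a general quartic theory on a curved background, and exhibit a cutoff for which it is the standard one. We then prove that every admissible cutoff gives wrong dimensions to operators of large spin. For monotone cutoffs this holds at all the $\varphi^{2n}$ multicritical points as well. The consequences for the Wilsonian interpretation are drawn at the end.

&nbsp;

**2.** Let $K_t=e^{-t\mathcal O}$ be the heat kernel of the small fluctuation operator. The one-loop definition of [2] is

$$\Gamma_k=-\frac12\int\frac{dt}{t}\,F(k^2t)\,{\rm Tr}\,K_t\ .\tag{1}$$

Write $F(z)=\mu\big((z,\infty)\big)$, so that $d\mu=-dF$. Differentiating (1) and replacing $\mathcal O$ by the Hessian of $\Gamma_k$ gives the equation we shall study:

$$k\partial_k\Gamma_k=\int d\mu(z)\,{\rm Tr}\,e^{-z\Gamma_k^{(2)}/k^2}+\int\gamma_{ij}\,\varphi_j\frac{\delta\Gamma_k}{\delta\varphi_i}\ .\tag{2}$$

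The last term rescales the fields so as to keep the kinetic term normalized.

We call $F$ *admissible* if $\mu$ is a real measure on $(0,\infty)$ and, for some $\alpha>0$,

$$\int d\mu=1\ ,\qquad \int|d\mu(z)|\,z^j<\infty\quad\hbox{for all real } j\ge-1-\alpha\ .\tag{3}$$

We call it *monotone* if also $\mu\ge0$, and we put $M_j=\int d\mu\,z^j$. Condition (3) makes the field-dependent part of (2) ultraviolet finite in four dimensions. It is satisfied by the functions of [2], for which $F'=-z^2f(z)$ with $f$ regular and rapidly decreasing. It is also satisfied by the usual family

$$d\mu\propto z^{m-1}e^{-mz}\,dz\ ,\qquad 1<m\le\infty\ ,\tag{4}$$

where $m=\infty$ is the sharp cutoff, with $\mu$ concentrated at $z=1$. The excluded case $m=1$, $F=e^{-z}$, is the Callan–Symanzik equation. It is exact, [5] but needs ultraviolet subtractions in four dimensions.

At two loops only the ratio $r$ of two proper times will matter. We define

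$$E[h(r)]=\int d\mu(z)\,d\mu(z')\,h(z'/z)\ ,\qquad Q(\sigma)=\int d\mu(z)\,F(\sigma z)=E[\theta(r-\sigma)]\ .\tag{5}$$

The functional $E$ is invariant under $r\to1/r$, so $Q(\sigma)+Q(1/\sigma)=1$ almost everywhere.

We work with formal power series in the couplings and in $\epsilon$, and discard field-independent terms. As in the perturbative solution of exact flows, [11] the vertices are taken to be smooth at zero momentum. They depend on $k$ only through the running couplings and the powers required by dimensional analysis. A local term on the right of (2) that carries a nonzero power of $k$ can be integrated directly. The terms that carry $k^0$ in the critical dimension, which we call marginal, give the beta functions.

&nbsp;

**3.** Consider any number of scalar fields on a four-dimensional Riemannian background. We call *weight* the mass dimension carried by fields, derivatives, curvatures and couplings, and we expand in weight. Let $S=\int\sqrt g\,[\frac12(\nabla\varphi_i)^2+V]$, where $V$ is the general polynomial of weight four in $\varphi$ and $R$. It includes masses and non-minimal couplings. Indices on $V$ denote field derivatives, and we set

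$$c=\frac1{16\pi^2}\ ,\qquad \lambda_{ijkl}=V_{ijkl}\ ,\qquad U_{ij}=V_{ij}-\frac R6\delta_{ij}\ .$$

The heat kernel of $\mathcal O=S^{(2)}$ has the expansions [12]

$$K_t(x,x)=\frac c{t^2}\big(1-tU+t^2h_2+\dots\big)\ ,\qquad {\rm Tr}\,K_t=\frac c{t^2}\sum_n t^nH_n\ .\tag{6}$$

Here $H_n$ has weight $2n$, $H_1=-\int{\rm tr}\,U$ and $H_2=\frac12\int{\rm tr}\,U^2$.

We look for a loop expansion $\Gamma_k=S+\Gamma_1+\Gamma_2+\dots$, with $k\partial_kS=\beta_1+\beta_2+\dots$. The running couplings are defined by requiring that $\Gamma_1,\Gamma_2,\dots$ contain no term of weight four. At one loop, (2) gives $\beta_1=cH_2$ and

$$\Gamma_1=\frac c2M_{-1}k^2H_1-\frac12\int_0^\infty\frac{dt}t\,F(k^2t)\Big[{\rm Tr}\,K_t-\frac c{t^2}\big(H_0+tH_1+t^2H_2\big)\Big]\ .\tag{7}$$

The running of the couplings inside $\Gamma_1$ preserves the weight, so it does not contribute to $\beta_2$. Setting $k=1$, we obtain

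$$\beta_2=\int\gamma_{ij}\varphi_j\frac{\delta S}{\delta\varphi_i}-\int d\mu(z)\,z\,{\rm Tr}\big[K_z\,\Gamma_1^{(2)}\big]\Big|_{\rm weight\ 4}\ .\tag{8}$$

The Hessian of (7) is needed with its full nonlocal part. Duhamel's formula gives

$$\begin{aligned}\Gamma^{(2)}_{1,ij}(x,y)={}&\frac c2V_{ijkl}\big[-M_{-1}+M_1h_2+\dots\big]_{kl}\,\delta(x,y)\\&-\frac12\int_0^\infty dt\,F(t)\Big[t\int_0^1dv\,V_{ikl}(x)\,K^{km}_{vt}(x,y)\,K^{ln}_{(1-v)t}(x,y)\,V_{jmn}(y)-\frac ct\,V_{ikl}V_{jkl}\,\delta(x,y)\Big]\ .\end{aligned}\tag{9}$$

In (8) the first line is contracted with $\int d\mu\,zK_z(x,x)=c\,[M_{-1}-U+M_1h_2+\dots]$. The two terms of weight four cancel, because $V_{ijkl}$ is symmetric.

The second line produces three kernels joining $x$ and $y$, with proper times $(t_1,t_2,t_3)=(vt,(1-v)t,z)$. In normal coordinates $X$ centred at $x$,

$$K_t(x,y)=\frac c{t^2}\,e^{-X^2/4t}\Big(1+\frac1{12}R_{\mu\nu}X^\mu X^\nu-tU+\dots\Big)\ ,\qquad\sqrt g=1-\frac16R_{\mu\nu}X^\mu X^\nu+\dots\tag{10}$$

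Put $D=t_1t_2+t_2t_3+t_3t_1$ and $\tau=t_1t_2t_3/D$. The integral over $X$ is Gaussian, with covariance $2\tau\delta^{\mu\nu}$, and its part of weight four is

$$\frac{c^2}{D^2}\int\sqrt g\,\Big[\tau\,V_{ikl}\Big(\nabla^2+\frac R6\Big)V_{ikl}-(t_1+t_2+t_3)\,U_{ij}V_{ikl}V_{jkl}\Big]\ .\tag{11}$$

Now let $t=\sigma z$ and $u=v(1-v)$, so that $D=z^2\sigma(1+\sigma u)$ and $\tau=z\sigma u/(1+\sigma u)$. We include the last term of (9), and choose $\gamma$ so that $\beta_2$ has no kinetic term. *For every admissible cutoff the two-loop flow is then*

$$\begin{aligned}k\partial_kV&=\frac c2U_{ij}U_{ij}-\frac{b\,c^2}2\,U_{ij}V_{ikl}V_{jkl}+\frac{a\,c^2}{72}\,R\,V_{ikl}V_{ikl}+\gamma_{ij}\varphi_iV_j\ ,\\ \gamma_{ij}&=\frac{a\,c^2}{12}\,\lambda_{iklm}\lambda_{jklm}\ ,\end{aligned}\tag{12}$$

*where*

$$a=6\int_0^\infty d\sigma\,Q(\sigma)\int_0^1\frac{u\,dv}{(1+\sigma u)^3}\ ,\qquad b=\int_0^\infty\frac{d\sigma}\sigma\,Q(\sigma)\int_0^1dv\Big[\frac{1+\sigma}{(1+\sigma u)^2}-1\Big]\ .\tag{13}$$

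Using (5), we can write $a=E[A(r)]$ and $b=E[B(r)]$, with

$$\begin{aligned}A(r)&=3\int_0^1dv\Big[1-\frac1{(1+ru)^2}\Big]=3-\frac{6\,[1+I(r)]}{r+4}\ ,\\ B(r)&=\int_0^1dv\Big[\frac{(1-u)\,r}{1+ru}-\ln(1+ru)\Big]=1+\Big(\frac r2-1\Big)I(r)\ ,\\ I(r)&=\int_0^1\frac{dv}{1+ru}=\frac{4\,{\rm arsinh}(\sqrt r/2)}{\sqrt{r(r+4)}}\ .\end{aligned}\tag{14}$$

For $a=b=1$, Eq. (12) is the standard two-loop flow of minimal subtraction. [13] For example, for one field with $V=\frac12\xi R\varphi^2+\lambda\varphi^4/4!$ and $g=c\lambda$, it reads

$$k\partial_kg=3g^2-\Big(6b-\frac a3\Big)g^3\ ,\qquad k\partial_k\xi=\Big(\xi-\frac16\Big)\Big[g-\Big(b-\frac a6\Big)g^2\Big]+\frac a{18}\,g^2\ .\tag{15}$$

The coefficient $a$ is the one whose cutoff dependence was noticed in [10]. A local treatment of the inner loop, as in [9], amounts to replacing $1+\sigma u$ by 1 in (13). This gives $a=b=E[r]$, which equals 1 for the sharp cutoff, but it is an approximation to (2).

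&nbsp;

**4.** The numbers $a$ and $b$ cannot be removed by redefining the couplings, because they enter the critical exponents. In flat space of dimension $d=4-\epsilon$ the same steps apply. In the one-loop term $c$ is replaced by $(4\pi)^{-d/2}M_{\epsilon/2}\,k^{-\epsilon}$, which we absorb in $g$. The two-loop coefficients change by $O(\epsilon)$, which affects the exponents only at order $\epsilon^3$.

For the $O(N)$ model, with interaction $\lambda(\varphi^2)^2/4!$, Eq. (12) gives

$$k\partial_kg=-\epsilon g+\frac{N+8}3g^2-\frac{(10N+44)b-(N+2)a}9g^3\ ,\qquad\frac1\nu=2-\frac{N+2}3\Big[g-\Big(b-\frac a6\Big)g^2\Big]\ .$$

At the fixed point, up to $O(\epsilon^3)$,

$$\begin{aligned}\eta&=\frac{(N+2)\,a}{2(N+8)^2}\,\epsilon^2\ ,\qquad\omega=\epsilon-\frac{(10N+44)b-(N+2)a}{(N+8)^2}\,\epsilon^2\ ,\\ \frac1\nu&=2-\frac{N+2}{N+8}\,\epsilon-\frac{(N+2)\,[(14N+40)b-(N-4)a]}{2(N+8)^3}\,\epsilon^2\ .\end{aligned}\tag{16}$$

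All three exponents are correct if and only if $a=b=1$.

To compare $a$ and $b$ with 1, introduce $x_i=t_i/(t_1+t_2+t_3)$, so that $x_3=1/(1+\sigma)$, and write $Q(\sigma)=G(x_3)$. With $D$ and $\tau$ evaluated at $x$,

$$\frac{(1+\sigma)\,d\sigma\,dv}{\sigma(1+\sigma u)^2}=\frac{d^2x}{D^2}\ ,\qquad\frac{u\,d\sigma\,dv}{(1+\sigma u)^3}=\frac{\tau\,d^2x}{D^2}\ .$$

Both measures are symmetric in the $x_i$, and the second has total mass $1/2$. For $F=e^{-z}$ one has $G(x)=x$. Symmetrization then gives $a=1$, while $b=\int_0^1dv\,(-1-\ln u)=1$.

We subtract these values from (13). The term $-1$ in $b$ drops out, since $Q(\sigma)-1/(1+\sigma)$ is odd under $\sigma\to1/\sigma$. Hence

$$1-a=2\int\frac{\tau\,d^2x}{D^2}(1-w)\ ,\qquad1-b=\frac13\int\frac{d^2x}{D^2}(1-w)\ ,\qquad w=\sum_{i=1}^3G(x_i)\ .\tag{17}$$

For the family (4), $G$ is the distribution function of the density proportional to $[x(1-x)]^{m-1}$, or of a point mass at $1/2$. These laws are symmetric and unimodal, so an interval of given length has least mass when it lies at an end of $[0,1]$. It follows that $1-w=G(x_1+x_2)-G(x_2)-G(x_1)\ge0$, with strict inequality on an open set. Since $\tau\le1/9$ on the simplex,

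$$1-b\ \ge\ \tfrac32\,(1-a)\ >\ 0\ .\tag{18}$$

By (16), *each of $\eta$, $\nu$ and $\omega$ is wrong at order $\epsilon^2$, for all $N\ge1$ and all $1<m\le\infty$.* The sharp cutoff has $a=0.767$ and $b=0.570$.

A different choice of $F$ removes this error. Consider a cutoff with two steps, for which the trace in (2) becomes

$$\chi\,{\rm Tr}\,e^{-\Gamma_k^{(2)}/k^2}+(1-\chi)\,{\rm Tr}\,e^{-\rho\,\Gamma_k^{(2)}/k^2}\ ,\qquad0<\chi<1\ .\tag{19}$$

Put $q=2\chi(1-\chi)$ and $A_s(\rho)=\frac12[A(\rho)+A(1/\rho)]$, and define $B_s$ likewise. Then

$$a=(1-q)A(1)+qA_s(\rho)\ ,\qquad b=(1-q)B(1)+qB_s(\rho)\ .$$

The closed forms (14) take the following values.

| $\rho$ | 1 | 12 | 16 |
|---|---|---|---|
| $A_s$ | 0.7670 | 1.2819 | 1.3323 |
| $B_s$ | 0.5696 | 1.4778 | 1.6504 |

Since $A$ is positive and increasing, $A_s(\rho)>A(12)/2>1.24$ for $12\le\rho\le16$. On this interval the condition $a=1$ therefore defines a continuous function $q(\rho)$ with $0<q<1/2$, and hence a real $\chi$. Along this curve $b=0.981$ at $\rho=12$ and $b=1.015$ at $\rho=16$, so $b=1$ somewhere in between.

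Thus *there is a cutoff of the form (19), with $\rho\simeq14$ and $\chi\simeq0.69$, for which (12) is the standard two-loop flow of every quartic scalar theory on every background.*

&nbsp;

**5.** An exact flow must give the right dimensions to all operators, so we now turn to those with spin. We take one field in flat space, with interaction $\lambda\varphi^{2n}/(2n)!$, $n\ge2$. The critical dimension is $d_n=2+2\delta$, where $\delta=1/(n-1)$. For $n=2$ the cutoff is any admissible one, while for $n>2$ we assume it monotone.

Let the free inverse propagator be $p^2+\zeta Y(p)$, where $Y$ is a homogeneous harmonic polynomial of even degree $\ell\ge2$. We work to first order in $\zeta$, and $K_t$ now denotes the heat kernel of this free operator. We solve (2) in $d=d_n$ to second order in $\lambda$, adapting the method used for the Polchinski equation in [14]. A dot stands for $k\partial_k$.

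The part of the trace in (2) that is linear in the interaction is given by the operator

$$\mathcal L=\frac12\int dt\,\dot F(k^2t)\int_{x,y}K_t(x-y)\,\frac{\delta^2}{\delta\varphi(x)\,\delta\varphi(y)}\ .$$

At first order the solution is $\int V_k(\varphi)$, where $V_k$ is the even polynomial with leading term $\lambda\varphi^{2n}/(2n)!$ for which $(k\partial_k-\mathcal L)\int V_k=0$. By rotational symmetry $K_t(0)$ has no term linear in $\zeta$. Hence $\zeta$ does not run at this order, in any dimension.

For the second order, define for $j\ge2$

$$T_j=-\frac1{2\,j!}\int d^jt\;w_j(k;t)\int_{x,y}V_k^{(j)}(\varphi(x))\prod_{i=1}^jK_{t_i}(x-y)\;V_k^{(j)}(\varphi(y))\ ,\tag{20}$$

$$w_j(k;t)=\sum_{i<i'}\ \int_{z>k^2(t_i+t_{i'})}d\mu(z)\prod_{l\ne i,i'}\Big[F(k^2t_l)-F\Big(\frac{z\,t_l}{t_i+t_{i'}}\Big)\Big]\ .\tag{21}$$

These weights are bounded, have uniformly bounded variation in $k$, and decrease rapidly at large $k$. One has $w_2=F(k^2(t_1+t_2))$. For $j>2$ the product in (21) vanishes at the lower limit of integration, so that $\dot w_j=\sum_l\dot F(k^2t_l)\,w_{j-1}$, with $t_l$ omitted from $w_{j-1}$.

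Let $\widetilde T_j$ be (20) with $w_j$ replaced by $\dot w_j$. The part of the trace in (2) that is quadratic in $V_k$ is exactly $\widetilde T_2$. When $\mathcal L$ acts on $T_j$, the terms with both derivatives on the same vertex reproduce the $k$-derivative of $V_k$. The other terms add one line between the vertices. The recursion for $w_j$ then gives

$$(k\partial_k-\mathcal L)\,T_j=\widetilde T_j-\widetilde T_{j+1}\ .\tag{22}$$

Thus, if the second-order part of $\Gamma_k$ is written as $T_2+\dots+T_{j-1}$ plus a remainder, the source in the equation for the remainder is $\widetilde T_j$.

To evaluate these terms, put $1/\tau=\sum_i1/t_i$ and $y_i=\tau/t_i$. At total momentum $p$, the momentum in line $i$ is an isotropic Gaussian with mean $y_ip$. Since $Y$ is harmonic, its average is $y_i^\ell\,Y(p)$. The Fourier transform of $\int d^jt\,w_j\prod_iK_{t_i}$ is therefore

$$C_j\int_0^\infty\frac{d\tau}\tau\,\tau^{(n-j)\delta}\,e^{-\tau p^2}\Big\langle w_j\Big(1-\zeta\tau Y(p)\sum_iy_i^{\ell-1}\Big)\Big\rangle\ ,\qquad C_j=\frac{\Gamma(\delta)^j}{(4\pi)^{(j-1)d/2}\,\Gamma(j\delta)}\ .\tag{23}$$

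Here $\langle\ \rangle$ is the normalized average on the simplex $\sum_iy_i=1$, with density proportional to $\prod_iy_i^{\delta-1}$. At fixed $y$ the weight depends only on $k^2\tau$, so that

$$\int_0^\infty\frac{d\tau}\tau\,\dot w_j=-2\,w_j\big|_{k=0}\ .\tag{24}$$

For $j<n$, (23) converges, and we may use (22) to reach the source $\widetilde T_n$. This has degree $2n$ in the field, and its marginal term $\varphi^{2n}$ gives

$$\dot\lambda=\frac{(2n)!}{(n!)^3}\,C_n\,\big\langle w_n|_{k=0}\big\rangle\,\lambda^2\ .\tag{25}$$

The average is 1 for $n=2$, and is positive for monotone cutoffs. In $d=d_n-\epsilon$ the coupling has dimension $(n-1)\epsilon$, so there is a fixed point $\lambda_*$ of order $\epsilon$.

To find the running of the kinetic terms we may work modulo terms without derivatives, because $\mathcal L$ maps these into themselves. This amounts to subtracting from the integrand of (23) its value at $p=0$. The integral then converges for all $j<J=2n-1$, and we reach the source $\widetilde T_J$.

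Since $V_k^{(J)}=\lambda\varphi$, this source is quadratic in the field. By (23) and (24), the marginal part of its contribution to the inverse propagator is

$$-\eta_0\Big\langle w\Big(p^2+\zeta Y(p)\sum_iy_i^{\ell-1}\Big)\Big\rangle\ ,\qquad\eta_0=\frac{2C_J\lambda^2}{J!}\ ,\qquad w=w_J\big|_{k=0}\ .$$

For $n=2$ this $w$ is the same as in (17), and $\langle w\rangle=a$. The rescaling of the field adds $\eta\,(p^2+\zeta Y)$, with $\eta=2\gamma$. Keeping the coefficient of $p^2$ fixed and writing $\dot\zeta=\gamma_\ell\,\zeta$, we find

$$\eta=\eta_0\langle w\rangle\ ,\qquad\gamma_\ell=\eta_0\Big\langle w\Big(1-\sum_{i=1}^Jy_i^{\ell-1}\Big)\Big\rangle\ .\tag{26}$$

With $\lambda=\lambda_*$, the flow (2) therefore assigns to the twist-two operator of spin $\ell$ the dimension $d-2+\ell+\gamma_\ell+O(\epsilon^3)$. For every cutoff $\gamma_2=0$, as required for the stress tensor.

The ordinary Feynman rules correspond to $w_j|_{k=0}=1$. In that case (25) and (26) give the known physical values [15]

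$$\hat\eta=\frac{4(n-1)^2(n!)^6}{[(2n)!]^3}\,\epsilon^2\ ,\qquad\hat\gamma_\ell=\hat\eta\,(1-P_\ell)\ ,\qquad P_\ell=J\langle y_1^{\ell-1}\rangle=\frac{(\delta+1)(\delta+2)}{(\ell+\delta-1)(\ell+\delta)}\ .\tag{27}$$

&nbsp;

**6.** We now compare the coefficients of $\epsilon^2$ in (26) and (27) at large spin. Write

$$\gamma_\ell=\eta-\eta_0\,P_\ell\,W_\ell\ ,\qquad W_\ell=\frac{\langle w\,y_1^{\ell-1}\rangle}{\langle y_1^{\ell-1}\rangle}\ .\tag{28}$$

We shall show that $W_\ell$ tends to 1, but is strictly less than 1 for all large $\ell$.

Put $s=(1-y_1)/y_1$ and $y_i=(1-y_1)e_i$ for $i\ge2$. The variables $e_i$ are independent of $s$. They lie on a simplex, with density proportional to $\prod_ie_i^{\delta-1}$. Let $\bar w(s)$ be the average of $w$ over them.

Then $W_\ell$ is the mean of the bounded function $\bar w(s)$ with respect to the density proportional to $y_1^{\ell+\delta-2}(1-y_1)$. With this density the mean of $s$ is $2/(\ell+\delta-2)$, and the probability that $s$ exceeds any fixed positive number is exponentially small in $\ell$. We therefore need $\bar w$ to first order at $s=0$.

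Since $w$ is homogeneous of degree zero, we may take $t_1=s$ and $t_i=1/e_i\ge1$ in (21), with $k=0$. By (3), $|1-F(z)|\le{\rm const}\cdot z^{1+\alpha}$. The pairs that do not contain line 1 therefore contribute $O(s^{1+\alpha})$, uniformly in $e$.

For the pair $(1,i)$, write each factor $1-F$ as an integral over $d\mu(z_l)$. Its contribution is then the integral, with measure $\prod_{l\ge2}d\mu(z_l)$, of the probability of the region

$$\Omega_i(s)=\Big\{e:\ \ z_le_l\le\frac{z_ie_i}{1+se_i}\quad\hbox{for all } l\ne1,i\Big\}\ .$$

At $s=0$ these regions partition the simplex, up to null sets. For $s>0$ they shrink, and leave uncovered a set of probability $L(s;z)$. Hence

$$\bar w(s)=1-\int\prod_{l\ge2}d\mu(z_l)\;L(s;z)+O(s^{1+\alpha})\ .\tag{29}$$

As $s\to0$ we have $L\to0$ for every $z$. By dominated convergence $\bar w\to1$, and so $W_\ell\to1$.

Suppose first that $F$ is monotone. For every $z$, the uncovered set contains a slab of thickness proportional to $s$ along an open piece of the wall between $\Omega_2(0)$ and $\Omega_3(0)$. The density of $e$ is bounded below, since $\delta\le1$, so $\liminf_{s\to0}L/s>0$. Fatou's lemma gives $\bar w(s)\le1-\kappa_0s$ for small $s$ and some $\kappa_0>0$. Therefore $W_\ell<1$ for large $\ell$.

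For $n=2$ monotonicity is not needed. Here $e=(v,1-v)$ with $v$ uniform, and $\Omega_2(s)$ is the interval $v\ge v_s$, where

$$\frac{v_s}{(1-v_s)(1+sv_s)}=\frac{z_3}{z_2}\ ,\qquad\frac{dv_s}{ds}=\frac{v_s^2(1-v_s)}{1+sv_s^2}\ .$$

The region $\Omega_3(s)$ is obtained by exchanging the two lines. It follows that $0\le L\le2s$, and that $L/s$ tends to $v_0(1-v_0)=z_2z_3/(z_2+z_3)^2$. Thus $\bar w(s)=1-\kappa s+o(s)$, with

$$\kappa=\int d\mu(z)\,d\mu(z')\,\frac{zz'}{(z+z')^2}=\int_0^\infty dx\;x\,\Big[\int d\mu(z)\,z\,e^{-xz}\Big]^2\ .\tag{30}$$

The Laplace transform of a nonzero measure does not vanish identically, so $\kappa>0$ whatever the sign of $d\mu$. We conclude that $W_\ell=1-2\kappa/\ell+o(1/\ell)$. At the Wilson–Fisher point, where $\eta_0=\epsilon^2/54$, this gives

$$\gamma_\ell=\frac{\epsilon^2}{54}\Big[a-\frac6{\ell(\ell+1)}+\frac{12\,\kappa}{\ell^3}+o(\ell^{-3})\Big]+O(\epsilon^3)\ .\tag{31}$$

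The constant $a$ can be tuned to 1, as we have seen, but $\kappa$ cannot be tuned to zero. The extra term violates reciprocity, which at this order requires an expansion in powers of $\ell(\ell+1)$. [16]

Returning to general $n$, suppose that $\gamma_\ell=\hat\gamma_\ell$ at order $\epsilon^2$ for infinitely many $\ell$. Since $P_\ell\to0$, we must have $\eta=\hat\eta$, and then $\eta_0W_\ell=\hat\eta$ for those spins. Since $W_\ell\to1$, this forces $\eta_0=\hat\eta\ne0$. Hence $W_\ell=1$ for infinitely many $\ell$, which we have just excluded. We have proved the following result.

*For every admissible cutoff, the dimensions that (2) assigns to the twist-two operators at the Wilson–Fisher fixed point are wrong at order $\epsilon^2$ for all sufficiently large even spins. For monotone admissible cutoffs the same holds at every $\varphi^{2n}$ fixed point, including the tricritical one in $d=3-\epsilon$.*

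&nbsp;

**7.** The spin beyond which the failure occurs cannot be bounded independently of the cutoff. In fact, *for $n=2$ and any $\ell_0$ there is a smooth monotone cutoff, satisfying the conditions of [2], for which $a=b=1$ and $\gamma_\ell=\hat\gamma_\ell$ at order $\epsilon^2$ for all even $\ell\le\ell_0$.*

By (14), (17) and (26), each of these conditions has the form $E[h_j(r)]=0$. Here $h_j$ is continuous, grows at most logarithmically at $0$ and $\infty$, and may be taken invariant under $r\to1/r$. We may assume that the $h_j$ are linearly independent. The conditions are homogeneous in $\mu$, and all of them hold for $d\mu=e^{-z}dz$.

At that measure, the gradient of $E[h_j]$ with respect to $\mu$ is the function $2z\int_0^\infty dr\,h_j(r)\,e^{-zr}$. These functions are linearly independent, by uniqueness of the Laplace transform. We can therefore choose smooth functions $\psi_j$, with compact support in $(0,\infty)$, that are dual to them. Consider

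$$d\mu=\Big[\frac{z^2}{z^2+\vartheta^2}\,e^{-z}+\sum_jc_j\psi_j(z)\Big]dz\ .\tag{32}$$

The $E[h_j]$ are quadratic polynomials in the $c_j$, with coefficients continuous in $\vartheta$. At $\vartheta=c_j=0$ they vanish, and their Jacobian with respect to the $c_j$ is the identity. The implicit function theorem gives a solution $c_j(\vartheta)$ that tends to zero with $\vartheta$. For small $\vartheta>0$ the density (32) is then positive, behaves as $z^2$ at the origin and decays exponentially. After normalization it is the required cutoff.

We finally come back to the Wilsonian interpretation. An exact coarse-graining preserves the long-distance correlation functions. Its linearization at a fixed point must then contain the physical dimension of each non-redundant operator, whatever field redefinitions accompany it. [1]

In the sector of spin $\ell$ that is even in $\varphi$, only one eigenvalue of (2) tends to $\ell-2$ as $\epsilon\to0$, since every other integrated operator has more fields or more derivatives. This is the eigenvalue computed in (26). For large $\ell$ the physical dimension is therefore absent from the spectrum. Hence (2) is not an exact Wilsonian flow for any admissible cutoff, including the sharp cutoff of [6] and the family (4) considered in [7]. The formal transformations constructed in [7] cannot preserve the long-distance correlation functions in these cases.

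The variants of the equation discussed in [7] do not change this conclusion. Omitting the wave-function factor $Z$ from the cutoff, or including its scale derivative, amounts to a redefinition of $k$ and a factor $1+O(\eta)$ in front of the trace. This affects the exponents only at order $\epsilon^3$. A field-dependent factor $Z(\varphi)=1+O(\lambda^2)$ in the cutoff adds, at order $\lambda^2$, only terms without derivatives, and leaves (26) unchanged.

These results concern the $\epsilon$-expansion of the untruncated equation, and do not measure the numerical accuracy of its truncations in three dimensions. We have not examined whether the cutoff (19) also gives the correct two-loop coefficients in gauge theories.

&nbsp;
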